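# Hu's conjecture and the relations among affine quadrics in motivic stable homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field of characteristic different from 2, we determine all multiplicative relations among the invertible motivic spectra defined by affine quadrics. A relation holds if and only if it is compatible with Witt indices over all field extensions. In particular, Po Hu's conjecture on affine Pfister quadrics holds over all such fields, with no prime inverted. The main new case is that of formally real fields, where we also show that passing to motives is not injective on Picard groups.

## 1. Introduction

Let $k$ be a field of characteristic $\neq2$. Quadratic forms are nondegenerate, and the form $0$ of dimension zero is allowed. Write $\mathbf 1\in\mathrm{SH}(k)$ for the sphere spectrum, $T=\mathbb A^1/\mathbb G_m$, and $\mathbb H$ for the hyperbolic plane. For a form $q$ put
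$$A_q=\{q=1\},\qquad S(q)=\operatorname{cofib}(\Sigma^\infty A_{q+}\to\mathbf 1),\qquad q'=q\perp\langle-1\rangle,\qquad q^\vee=-q'.$$
Thus $S(q)$ is the unreduced suspension of the affine quadric $A_q$.

Let $\varphi$ be an $n$-fold Pfister form and $b\in k^\times$. The quadric $\{\varphi=b\}$ is isomorphic to $A_{b\varphi}$. Hu [Hu, Conjecture 1.4] conjectured that these quadrics give invertible spectra and that, in our notation,
$$S(\varphi\perp-b\varphi)\wedge S(b\varphi)\ \simeq\ T^{2^n}\wedge S(\varphi).\tag{H}$$

### Previous results

Let $e$ be the exponential characteristic of $k$.

* Hu [Hu] proved the conjecture for small $n$.
* Bachmann [B1] proved its analogue in $\mathrm{DM}(k;\mathbb Z[1/e])$. Vishik [V] found all relations among the reduced motives of affine quadrics in $\mathrm{DM}(k;\mathbb Z/2)$.
* Bachmann [B2] showed that $S(q)$ is invertible in $\mathrm{SH}(k)[1/e]$ for perfect $k$. He also showed that $\operatorname{Pic}\mathrm{SH}(k)\to\operatorname{Pic}\mathrm{DM}(k)$ is injective for perfect fields of finite 2-cohomological dimension, and so lifted his motivic relations to spectra over those fields. Bondarko [Bo] extended the underlying conservativity theorem to all non-orderable fields.

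This lifting argument excludes $\mathbb Q$, $\mathbb R$ and every other formally real field. To my knowledge, (H) for general $n$ has remained open there.

### New results

For an extension $F/k$, let $i=i_W(q_F)$ be the Witt index, and define
$$\delta_q(F)=\begin{cases}(i,\,0)&\text{if } i_W(q'_F)=i,\\ (\dim q-1-i,\,1)&\text{if } i_W(q'_F)=i+1.\end{cases}$$
This function comes from Bachmann and Vishik [BV, §3]. They showed that Bachmann's tensor functor $\Phi^F$ sends the motive of $S(q)$ to $\mathbb Z/2(w)[2w+s]$, where $(w,s)=\delta_q(F)$. They used this to recover $q$ from the motive of $A_q$. We show that the same function classifies smash products of the spectra themselves.

**Theorem A.** *Let $k$ be any field of characteristic $\ne2$. Every $S(q)$ is invertible in $\mathrm{SH}(k)$. For forms $q_1,\dots,q_l$ and integers $n_1,\dots,n_l$, put $E=\bigwedge_j S(q_j)^{\wedge n_j}$. The following are equivalent.*

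1. *$E\simeq\mathbf 1$ in $\mathrm{SH}(k)$.*
2. *The motive of $E$ is isomorphic to the unit of $\mathrm{DM}(k;\mathbb Z/2)$.*
3. *$\sum_j n_j\delta_{q_j}(F)=0$ for every extension $F/k$.*

So the subgroup of $\operatorname{Pic}\mathrm{SH}(k)$ generated by affine quadrics maps isomorphically onto Vishik's group $\operatorname{Pic}_{qua}$. His description of all relations [V, Theorem 3.12] therefore holds for spectra.

**Corollary B.** *Hu's conjecture holds over every field of characteristic $\neq2$.*

Section 8 gives further relations and a basis for this subgroup over $\mathbb R$.

Bachmann remarks in [B2] that Pic-injectivity seems unlikely for orderable fields, even when real realizations are used. We confirm this, so Theorem A is not an instance of a general injectivity theorem.

**Proposition C.** *Over $\mathbb Q(x,y,z)$ there is an invertible spectrum, not equivalent to $\mathbf 1$, whose integral motive and real realizations are all trivial.*

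### Method

Assume (3). An induction on Witt indices shows that $E$ and $E^{-1}$ are very effective. This is a version in $\mathrm{SH}(k)$ of the isotropy separation of [B1, BV, V]. It implies that every map from $E$ to hermitian K-theory lifts to $\mathbf 1$.

Condition (3) also forces a tensor product of Clifford algebras to split. Its simple module gives a class $E\to\mathrm{KO}$, modelled on the Thom class of Atiyah, Bott and Shapiro [ABS]. We show that any lift of this class is an equivalence.

## 2. Results used

We omit $\Sigma^\infty$ and write $D$ for duals. For a presheaf of spaces $X$ on $\mathrm{Sm}_k$ put $\overline X=\operatorname{fib}(X_+\to\mathbf 1)$. Colimits are homotopy colimits. A spectrum over a scheme $B$ is *very effective* if it is built from the $X_+$, with $X$ smooth over $B$, by colimits and extensions.

We freely use homotopy purity and the blow-up square [MV], the six operations [Ay], and the basic theory of quadratic forms [L]. We also use the following.

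**(F1)** [M1, M2] The endomorphism ring of $\mathbf 1$ is $\mathrm{GW}(k)$. If $W$ is very effective, then $[\mathbf 1,\Sigma W]=0$.

**(F2)** [B3, Proposition 4] Over a perfect field, an effective spectrum $W$ is very effective if and only if its weight zero homotopy sheaves $\underline\pi_i(W)_0$ vanish for $i<0$.

**(F3)** [BH, Proposition B.3] Over a noetherian scheme of finite dimension, a motivic spectrum is zero (respectively, very effective) if and only if it is so over every residue field.

**(F4)** [Ho, PW, S] Hermitian K-theory is represented by a ring spectrum $\mathrm{KO}$, compatible with field extensions, with $T^4\wedge\mathrm{KO}\simeq\mathrm{KO}$. Its unit is an isomorphism on $\underline\pi_0(-)_0$. There is a natural additive map from the groupoid of nondegenerate symmetric bilinear bundles to $\Omega^\infty\mathrm{KO}$. The forgetful map $\mathrm{KO}\to\mathrm{KGL}$ sends the class of a form to that of its underlying bundle. For $\mathrm{KW}=\mathrm{KO}[\eta^{-1}]$ and smooth $X$, one has $[X_+,\mathrm{KW}]=\mathrm W(X)$.

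**(F5)** [B4] For a real closed field $R$, the category $\mathrm{SH}(R)^-=\mathrm{SH}(R)[1/2,\eta^{-1}]$ is equivalent to the category of topological spectra with 2 inverted, compatibly with extensions of real closed fields. For $R=\mathbb R$ the equivalence is given by real points.

**(F6)** [ABS] Let $a$ be odd and let $\Delta$ be a simple module over the complex Clifford algebra of Euclidean $\mathbb R^a$, with $v^2=|v|^2$. On the unit sphere $S^{a-1}$ consider the bundles $\mathcal S^\pm_v=\{\xi\in\Delta:v\xi=\pm\xi\}$. Their reduced classes are the two generators of $\widetilde{KU}(S^{a-1})\cong\mathbb Z$.

## 3. Duality and invertibility

Clearly $S(0)=\mathbf 1$ and $S(\langle1\rangle)\simeq\Sigma\mathbf 1$. Let $q$ be a form of dimension $n$ on a space $V$. The analogues for motives of the next two lemmas are in [B1] and [V].

**Lemma 3.1.** *There is an equivalence $S(q\perp\mathbb H)\simeq T\wedge S(q)$. It also holds for forms over a $\mathbb Z[1/2]$-algebra.*

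*Proof.* Write $A_{q\perp\mathbb H}=\{uv=1-q(x)\}$ and project to $V\times\mathbb A^1_u$. The target is contractible, so the cofibre of this map is $S(q\perp\mathbb H)$. The map is an isomorphism over $u\ne0$, and the preimage of $u=0$ is the smooth divisor $A_q\times\mathbb A^1_v$. By purity, the cofibre is also that of $T\wedge(A_q\times\mathbb A^1)_+\to T\wedge V_+$. ∎

**Lemma 3.2.** *The spectrum $S(q)$ is dualizable, and $S(q^\vee)\simeq\Sigma T^n\wedge DS(q)$.*

*Proof.* We may assume $n\ge1$. In $\mathbb P=\mathbb P(V\oplus k)$, with coordinates $[x:s]$, the smooth divisors $H=\{s=0\}$ and $Q'=\{q(x)=s^2\}$ meet transversally in the projective quadric $Q$ of $q$. We have $A_q=Q'\setminus Q$. Dualizability follows from purity, since Thom spectra over smooth projective varieties are dualizable.

We identify the spectrum
$$G=(\mathbb P\setminus Q')/(H\setminus Q)$$
in two ways.

*Step 1: $G\simeq T^n\wedge DS(q)$.* Let $f:\mathbb P\to\operatorname{Spec}k$ be the projection and $\omega=f^!\mathbf 1$ the Thom spectrum of the tangent bundle. Let $i,l,j$ be the inclusions of $H$, of $V=\mathbb P\setminus H$, and of $\mathbb P\setminus Q'$ in $\mathbb P$. For $\mathcal F=j_!j^*\omega$ there is a cofibre sequence
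$$f_*i_*i^!\mathcal F\to f_*\mathcal F\to f_*l_*l^*\mathcal F.$$
The middle term is $(\mathbb P\setminus Q')_+$. Since the tangent bundle of $V$ is trivial, the last term is
$$T^n\wedge\operatorname{fib}\big(D(V_+)\to D(A_{q+})\big)=T^n\wedge DS(q).$$

By localization and base change, $(i^!\mathcal F)|_Q$ is the fibre of the exchange map $(i^!\omega)|_Q\to i_Q^!(\omega|_{Q'})$, where $i_Q:Q\to Q'$. This map is an equivalence by purity and transversality. So $i^!\mathcal F$ is extended by zero from $H\setminus Q$. Hence the first arrow is the inclusion $(H\setminus Q)_+\to(\mathbb P\setminus Q')_+$, which proves Step 1.

*Step 2: $\Sigma G\simeq S(q^\vee)$.* Let $A=A_{q^\vee}=\{(y,z):z^2-q(y)=1\}$ and $o=(0,-1)$. Write points as $o+\lambda(x,s)$. The blow-up $\widetilde A$ of $A$ at $o$ is the hypersurface
$$\lambda\,(s^2-q(x))=2s$$
in the total space of $\mathcal O_{\mathbb P}(-1)$. Its exceptional divisor $\{\lambda=0\}$ is $H$.

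The total space $Z$ of $\mathcal O(-1)|_Q$ is a smooth divisor in $\widetilde A$. It meets $H$ transversally in its zero section $Q$, and projection gives $\widetilde A\setminus Z\cong\mathbb P\setminus Q'$. By purity and homotopy invariance,
$$H/(H\setminus Q)\to\widetilde A/(\widetilde A\setminus Z)$$
is an equivalence. Therefore, stably,
$$G\simeq\widetilde A/H\simeq A/o\simeq\Sigma^{-1}S(q^\vee).\qquad∎$$

**Proposition 3.3.** *The spectrum $S(q)$ is invertible, and $S(q)\wedge S(q^\vee)\simeq\Sigma T^n$.*

*Proof.* Use induction on $n$, over all fields at once. The case $n=0$ is clear. Let $Z$ be the cofibre of the evaluation $\mathrm{ev}:DS(q)\wedge S(q)\to\mathbf 1$.

Over any residue field $F$ of $A_q$, the form $q$ represents 1, so $q_F\cong p^\vee$ with $\dim p=n-1$. By induction and Lemma 3.2, $S(q_F)$ is invertible, so $Z_F=0$. Now (F3) gives $Z\wedge A_{q+}=0$.

Any dualizable $X$ is a retract of $X\wedge DX\wedge X$. Hence also $Z\wedge D(A_{q+})=0$. So the canonical map $a:\mathbf 1\to S(q)$ and its dual $Da$ both become equivalences after smashing with $Z$. Since $Da=\mathrm{ev}\circ(1\wedge a)$, so does $\mathrm{ev}$. Thus $Z\wedge Z=0$, and the same retract argument gives $Z=0$. The formula follows from Lemma 3.2. ∎

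For a formal integer combination of forms $x=\sum n_j[q_j]$, put $S(x)=\bigwedge S(q_j)^{\wedge n_j}$ and $\delta_x=\sum n_j\delta_{q_j}$. Directly from the definition,
$$\delta_{\mathbb H}=(1,0),\quad\delta_{\langle1\rangle}=(0,1),\quad\delta_{q\perp\mathbb H}=\delta_q+(1,0),\quad\delta_q+\delta_{q^\vee}=(n,1).\tag{1}$$
For the last equation, note that $(q^\vee)'=-q\perp\mathbb H$. Consequently the substitutions
$$[q\perp\mathbb H]\leftrightarrow[q]+[\mathbb H],\qquad[q]+[q^\vee]\leftrightarrow n[\mathbb H]+[\langle1\rangle]\tag{2}$$
change neither $S(x)$ nor $\delta_x$. We write $\delta_x=0$ when $\delta_x$ vanishes on all extensions of $k$.

## 4. Lifting from hermitian K-theory

**Proposition 4.1.** *If $\delta_x=0$, then $E=S(x)$ is very effective.*

*Proof.* Write $x=\sum n_j[q_j]$. We use induction, over all fields at once, on
$$\nu=\sum_j\big(\dim(q_j)_{an}+\dim(q_j')_{an}\big).$$
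If $(q_j)_{an}$ does not represent 1, put $p_j=(q_j)_{an}$. Otherwise write $(q_j)_{an}=p_j^\vee$. In both cases $p_j'$ is, up to sign, the anisotropic part of $q_j'$ or of $q_j$. In particular $\delta_{p_j}(k)=0$.

By (2) we may replace $x$ by $\sum\pm n_j[p_j]+a[\mathbb H]+b[\langle1\rangle]$. Evaluating $\delta_x$ at $k$ gives $a=b=0$. Hence
$$E\wedge S_-\simeq S_+,$$
where $S_\pm$ are smash products of nonnegative powers of the $S(p_j)$. In particular $E\wedge S_-$ is very effective.

Over each residue field of $A_{p_j}$ the form $p'_j$ is isotropic, so $\nu$ drops. By induction and (F3), the pullback of $E$ to $A_{p_j}$ is very effective. Therefore so is $E\wedge A_{p_j+}$. For any very effective $W$, consider the cofibre sequence
$$E\wedge A_{p_j+}\wedge W\to E\wedge W\to E\wedge W\wedge S(p_j).$$
If the last term is very effective, then so is the middle term. We can therefore remove the factors of $S_-$ one at a time. ∎

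**Corollary 4.2.** *If $\delta_x=0$ and $E=S(x)$, then $[E,\mathbf 1]\to[E,\mathrm{KO}]$ is surjective.*

*Proof.* Over the prime field, factor the unit through the very effective cover:
$$\mathbf 1\to\mathrm{kq}\to\mathrm{KO}.$$
Let $K_1$ and $K_2$ be the cofibres of the two maps. By (F2) and (F4), $K_1$ is the suspension of a very effective spectrum. By the definition of $\mathrm{kq}$, we have $[\Sigma^iX_+,K_2]=0$ for smooth $X$ and $i\geq0$.

Both properties persist after base change to $k$. For the second, use continuity: smooth $k$-schemes are essentially smooth over the prime field.

By Proposition 4.1, both $E$ and $E^{-1}$ are very effective. Thus $[E,K_2]=0$, and $[E,K_1]=[\mathbf 1,E^{-1}\wedge K_1]=0$ by (F1). ∎

## 5. Discriminants and Clifford invariants

Let $I\subset\mathrm W(k)$ be the fundamental ideal and $e_2:I^2\to\operatorname{Br}(k)[2]$ the Clifford invariant. If $f$ has odd dimension and $f\perp\langle c\rangle\in I^2$, then [L, Chapter V]
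$$[C_0(f)]=e_2(f\perp\langle c\rangle).\tag{3}$$

For any form $f$, let $f^{ev}$ and $f^{od}$ be the even-dimensional and odd-dimensional members of $\{f,f'\}$. Put
$$d(f)=d_\pm(f^{ev})\in k^\times/k^{\times2},\qquad\beta(f)=[C_0(f^{od})]\in\operatorname{Br}(k)[2].$$
Both are unchanged by adding $\mathbb H$. Both are trivial for $f=0$ and $f=\langle1\rangle$.

**Lemma 5.1.** *Suppose that $\sum_{j}\delta_{f_j}$ is constant on the extensions of $k$. Then $\sum_j\beta(f_j)=0$. Moreover, for each $d\ne1$, equally many even-dimensional and odd-dimensional $f_j$ have $d(f_j)=d$.*

*Proof.* Suppose that the anisotropic part of some $f_j$ or $f_j'$ has dimension at least 5, or has dimension 4 and nontrivial discriminant. Pass to the function field of its projective quadric. The quadric is geometrically integral, and the Galois-invariant part of its geometric Picard group is generated by the hyperplane class. So this extension is injective on square classes and on Brauer groups. After finitely many steps we reach a field $F$ over which no such anisotropic part remains.

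For a square class or Brauer class $\alpha$ over $F$ and an extension $L/F$, put $\chi_\alpha(L)=1$ if $\alpha$ is nontrivial and becomes trivial over $L$. Put $\chi_\alpha(L)=0$ otherwise. For $f=f_j$, the Witt indices change as follows on passing from $F$ to $L$.

* The anisotropic part of $f^{od}_F$ has dimension 1 or 3. So $\beta(f)_F$ is a quaternion class, and $i_W(f^{od})$ increases by $\chi_{\beta(f)}(L)$.
* If $d(f)\neq1$, the anisotropic part of $f^{ev}_F$ has dimension 2. So $i_W(f^{ev})$ increases by $\chi_{d(f)}(L)$.
* If $d(f)=1$, that anisotropic part is zero or is similar to a 2-fold Pfister form. Its Clifford invariant is $\beta(f)$ by (3). So $i_W(f^{ev})$ increases by $2\chi_{\beta(f)}(L)$.

The second coordinate of $\delta_f$ is $(-1)^{\dim f+1}\big(i_W(f^{ev})-i_W(f^{od})\big)$. The hypothesis therefore gives
$$\sum_j(-1)^{\dim f_j+1}\chi_{d(f_j)}+\sum_j\varepsilon_j\chi_{\beta(f_j)}=0\tag{4}$$
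for fixed signs $\varepsilon_j$.

Let $\beta\neq0$ be one of the $\beta(f_j)$. The function field of the conic of $\beta_F$ kills no square class and no nonzero Brauer class other than $\beta_F$. Evaluating (4) there gives $\sum_{\beta(f_j)=\beta}\varepsilon_j=0$. So each nonzero $\beta$ occurs an even number of times, which proves the first assertion.

It also follows that the second sum in (4) vanishes identically. Evaluating the first sum at $F(\sqrt d)$ proves the second assertion. ∎

Call $(p,q)$ a *matched pair* if $p$ and $q$ are isotropic, $\dim p$ is even, and $r=p\perp q$ has determinant 1 and dimension $\equiv1\pmod 8$.

**Proposition 5.2.** *If $\delta_x=0$, there are matched pairs $(p_j,q_j)$, $1\le j\le m$, such that, with $r_j=p_j\perp q_j$,*
$$\sum_j[C_0(r_j)]=0,\qquad S(x)\simeq T^{-N}\wedge\bigwedge_j\Sigma^{-1}\big(S(p_j)\wedge S(q_j)\big).$$
*Here $N=\sum_j(\dim r_j-1)/2$ is divisible by 4.*

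*Proof.* By (2) we may assume that $x=\sum[f_j]+a[\mathbb H]+b[\langle1\rangle]$ with $a,b\in\mathbb Z$. Then Lemma 5.1 applies to the $f_j$.

After inserting copies of $0$ and $\langle1\rangle$, we can arrange the $f_j$ in pairs $(p,q)$ with $\dim p$ even, $\dim q$ odd and $d(p)=d(q)$. For $r=p\perp q$, the last condition says that $r'\in I^2$. Add hyperbolic planes so that $p$ and $q$ are isotropic and $\dim r\equiv1\pmod8$. Then $r'\in I^2$ means that $\det r=1$. All these changes are absorbed in $a$ and $b$.

Choose $c$ with $p'\perp\langle c\rangle\in I^2$. In the Witt ring,
$$r'=(p'\perp\langle c\rangle)+(q\perp\langle-c\rangle),$$
and both summands lie in $I^2$. By (3), $[C_0(r)]=\beta(p)+\beta(q)$. Thus $\sum[C_0(r_j)]=0$.

Over $\bar k$ we have $\delta_p+\delta_q=((\dim r-1)/2,\,1)$. Since $\delta_x(\bar k)=0$, we get $a=-N$ and $b=-m$. ∎

## 6. The Clifford class

**Proposition 6.1.** *Let $(p_j,q_j)$, $1\le j\le m$, be matched pairs with $\sum[C_0(r_j)]=0$. Put*
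$$Y=\bigwedge_j\Sigma^{-1}\big(S(p_j)\wedge S(q_j)\big).$$
*There is a class $u\in[Y,\mathrm{KO}]$ with the following properties.*

*(a) Some homomorphism $[Y_{\bar k},\mathrm{KO}]\to\mathbb Z$ sends $u$ to $\pm1$.*

*(b) For each real closed $R\supset k$, some homomorphism $[Y_R,\mathrm{KW}[1/2]]\to\mathbb Z[1/2]$ sends the image of $u$ to a unit.*

### Construction

First take one matched pair $(p,q)$, with $r=p\perp q$. The Clifford algebra $C(r)$, in which $v^2=r(v)$, contains a central volume element $z$ with $z^2=1$. Let $\sigma$ be the involution that fixes vectors. Since $\dim r\equiv1\pmod 8$, it fixes $z$ and induces an orthogonal involution on the central simple algebra
$$C=C(r)/(z-1)\cong C_0(r)$$
(see [KMRT, Proposition 8.4]).

On $A_r$ the tautological vector satisfies $v^2=1$ and $\sigma(v)=v$. Put
$$P_v=\{\xi\in C:v\xi=\xi\},\qquad h(\xi,\zeta)=\sigma(\xi)\zeta.$$
This is a bundle $P$ of right $C$-modules with a hermitian form. The form is nondegenerate because $P$ is an orthogonal summand of the free module of rank one.

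Both $A_p$ and $A_q$ lie in $A_r$. Points $x\in A_p$ and $y\in A_q$ satisfy $x^2=y^2=1$ and $xy=-yx$ in $C$. For $t$ in $U=\operatorname{Spec}k[t,(1+t^2)^{-1}]$ put
$$\gamma(x,y,t)=\frac{(1-t^2)x+2ty}{1+t^2}\in A_r.$$
Then
$$(x+ty)^2=1+t^2,\qquad(x+ty)\,x\,(x+ty)^{-1}=\gamma(x,y,t).\tag{5}$$
So left multiplication by $x+ty$ is an isomorphism $P_x\to P_{\gamma(x,y,t)}$ that multiplies $h$ by $1+t^2$. For $t=0$ it is the identity. For $t=1$ it is an isometry $(P_x,h)\to(P_y,h/2)$.

Let
$$J=\operatorname{colim}(A_p\leftarrow A_p\times A_q\to A_q)$$
be the join, formed in presheaves of spaces. Then $\overline J\simeq\Sigma^{-1}(S(p)\wedge S(q))$. A hermitian bundle on $J$ is a map from $J$ to the presheaf of groupoids of such bundles. Concretely, it consists of bundles on $A_p$ and $A_q$ and an isometry between their pullbacks to the product. Thus $(P|_{A_p},h)$, $(P|_{A_q},h/2)$ and the isometry $x+y$ define a hermitian bundle $P_J$ on $J$.

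We compare $P_J$ with $P$ through the presheaf
$$\widetilde J=\operatorname{colim}\Big(A_p\leftarrow A_p\times A_q\xrightarrow{t=0}A_p\times A_q\times U\xleftarrow{t=1}A_p\times A_q\to A_q\Big).$$
It has a map $\pi:\widetilde J\to J$ that collapses $U$, and maps $t:\widetilde J\to U$ and $\gamma:\widetilde J\to A_r$. By (5), multiplication by $x+ty$ on the middle term, together with the identity on $A_p$ and $A_q$, gives
$$\langle1+t^2\rangle\otimes\pi^*P_J\cong\gamma^*P.\tag{6}$$

Now take all $m$ pairs. By hypothesis $\bigotimes C_j\cong\operatorname{End}(M)$ for a $k$-vector space $M$. The involution $\bigotimes\sigma_j$ is orthogonal, so it is adjoint to a nondegenerate symmetric form $b$ on $M$. Morita equivalence turns a hermitian $\bigotimes C_j$-bundle $(P,h)$ into the symmetric bilinear bundle $P\otimes_{\bigotimes C_j}M$, with form
$$(\xi\otimes\mu,\ \zeta\otimes\nu)\mapsto b(\mu,h(\xi,\zeta)\nu).$$
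Applying it to external tensor products gives forms $B_J$ on $\prod J_j$ and $B_A$ on $\prod A_{r_j}$. The fibre of $B_A$ at $(v_j)$ is $\{\mu\in M:v_j\mu=\mu\text{ for all }j\}$, with the restriction of $b$. Define
$$u:\ Y=\bigwedge\overline{J_j}\longrightarrow\Big(\prod J_j\Big)_+\xrightarrow{\ [B_J]\ }\mathrm{KO}.$$

### Proof of (a)

Over $\bar k$, write $C_j=\operatorname{End}(\Delta_j)$. The underlying bundle of $B_J$ is the external product of the bundles $W_j=P_{J_j}\otimes_{C_j}\Delta_j$. By Lemma 3.1 each $\overline{J_j}$ is a power of $T$. So $[Y_{\bar k},\mathrm{KGL}]\cong\mathbb Z$, and it suffices to show that $W_j$ gives a generator of $[\overline{J_j},\mathrm{KGL}]\cong\mathbb Z$.

Drop the index $j$. We may assume that $p$ and $q$ are sums of squares. Then $J$, the spinor module $\Delta$ and the bundle $W$ are defined over $\Lambda=\mathbb Z[1/2,\sqrt{-1}]$. Over $\Lambda$, too, $\overline J$ is a power of $T$. The class of $W$ is therefore an element of $K_0(\Lambda)=\mathbb Z$, and we may compute it over $\mathbb C$.

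The spaces $A_p(\mathbb C)$, $A_q(\mathbb C)$ and $A_r(\mathbb C)$ deformation retract onto the real unit spheres $\mathbb S_p$, $\mathbb S_q$ and $\mathbb S_r$. Using $[0,1]\subset U(\mathbb C)$, map the topological join $\mathbb S_p*\mathbb S_q$ to $\widetilde J(\mathbb C)$. Its composite with $\pi$ is a homotopy equivalence. Its composite with $\gamma$ is the usual identification of the join with $\mathbb S_r$. By (6), $W$ realizes to the bundle $\mathcal S^+$ on $\mathbb S_r$, whose reduced class is a generator by (F6). ∎

### Proof of (b)

*Reduction to $\mathbb R$.* Over $R$, diagonalize the $p_j$ and $q_j$ with entries $\pm1$. The algebras $(C_j,\sigma_j)$ are then defined over the field $R_0$ of real algebraic numbers. So is $(M,b)$, up to isomorphism: we have $\operatorname{Br}(R_0)=\operatorname{Br}(R)$, the form $b$ is unique up to a scalar, and every scalar is plus or minus a square. Thus $(Y_R,u)$ descends to $R_0$. By (F5) we may assume that $R=\mathbb R$.

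*Replacing the joins by quadrics.* Write $r_j=a_j\langle1\rangle\perp2c_j\langle-1\rangle$. Since the pair is matched, $a_j\geq3$ is odd and $c_j\geq1$.

The real points of $A_f$, for any form $f$, deformation retract onto the unit sphere of a maximal positive definite subspace. For $f=r_j$ call this sphere $\mathbb S_j=S^{a_j-1}$. Since $U(\mathbb R)=\mathbb R$ is contractible, $\pi$ is an equivalence on real points. So is $\gamma$, because it identifies the join of the spheres of $p_j$ and $q_j$ with $\mathbb S_j$. By (F5), these maps identify $Y$ with $\bigwedge\overline{A_{r_j}}$ in $\mathrm{SH}(\mathbb R)^-$.

By (6), on $\prod\widetilde J_j$ we have $\gamma^*B_A\cong\langle\lambda\rangle\otimes\pi^*B_J$, where $\lambda=\prod(1+t_j^2)$. The unit $\lambda$ is a sum of two squares in $\mathcal O(U^m)$, so $\langle\lambda,\lambda\rangle\cong\langle1,1\rangle$ there. Hence
$$2[\gamma^*B_A]=2[\pi^*B_J].$$
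Therefore $u$ corresponds to the image of $B_A$ in $[\bigwedge\overline{A_{r_j}},\mathrm{KW}[1/2]]$.

Put $X=\prod A_{r_j}$. Each factor has a rational point. So this last group is the quotient of $\mathrm W(X)[1/2]$ by the classes pulled back from products with one factor omitted.

*The homomorphism.* Over $X(\mathbb R)$, a symmetric bilinear bundle $B$ splits topologically into a positive definite part $B^+$ and a negative definite part $B^-$. The classical signature map $B\mapsto[B^+\otimes\mathbb C]-[B^-\otimes\mathbb C]$ gives a homomorphism
$$\theta:\ \mathrm W(X)\to KU\Big(\prod\mathbb S_j\Big)\to\widetilde{KU}\Big(\bigwedge\mathbb S_j\Big)\cong\mathbb Z,$$
where the second arrow projects onto the top summand. It kills the classes pulled back from smaller products. It remains to show that $\theta(B_A)$ is a power of 2 up to sign.

*The computation.* Fix $j$ and omit it from the notation. Choose an orthogonal basis $e_1,\dots,e_a,f_1,\dots,f_{2c}$ of $r$ with $e_i^2=1$ and $f_i^2=-1$, such that the $e_i$ span the positive subspace containing $\mathbb S$. Give the simple $C\otimes\mathbb C$-module $\Delta$ a positive definite hermitian product $(\,,)$ for which these vectors act unitarily. Then the $e_i$ are self-adjoint and the $f_i$ are skew-adjoint. The element
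$$\omega=(\sqrt{-1})^{c}f_1\cdots f_{2c}$$
is a self-adjoint involution. It commutes with the $e_i$ and anticommutes with the $f_i$. So every real vector is self-adjoint for the hermitian form $(\xi,\omega\zeta)$.

Every real vector of every $r_j$ is also self-adjoint for the hermitian extension of $b$ to $M\otimes\mathbb C\cong\bigotimes\Delta_j$. By Schur's lemma, this extension is a nonzero real multiple of the tensor product of the forms $(\xi,\omega_j\zeta)$. Hence the signature class of $B_A$ on $\prod\mathbb S_j$ is, up to sign, the external product over $j$ of the classes
$$\kappa=[\Delta^{v=1,\ \omega=1}]-[\Delta^{v=1,\ \omega=-1}]\in KU(\mathbb S).$$
Multiplication by $f_1$ identifies the second bundle with $\Delta^{v=-1,\ \omega=1}$.

The space $\Delta^{\omega=1}$ has dimension $2^{(a-1)/2+c-1}$. The product $e_1\cdots e_a$ acts on it by a scalar, because $z=1$ in $C$. So it is the sum of $2^{c-1}$ copies of a single simple module over the Clifford algebra of the $e_i$. Therefore
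$$\kappa=2^{c-1}\big([\mathcal S^+]-[\mathcal S^-]\big).$$
By (F6), this is $2^c$ times a generator of $\widetilde{KU}(\mathbb S)$. Thus $\theta(B_A)=\pm2^{c_1+\dots+c_m}$. ∎

## 7. Proof of Theorem A

Invertibility is Proposition 3.3. The implication (1)⇒(2) is clear. For (2)⇒(3), apply the tensor functors $\Phi^F$ and the computation of [BV, §3] recalled in the introduction.

Assume (3). By Proposition 5.2, $E\simeq T^{-N}\wedge Y$ with $4\mid N$ and $Y$ as in Proposition 6.1. By periodicity, the class $u$ gives a map $E\to\mathrm{KO}$. By Corollary 4.2 it lifts to a map
$$g:E\to\mathbf 1.$$

Over $\bar k$ we have $E\simeq\mathbf 1$ by Lemma 3.1, so $[E_{\bar k},\mathbf 1]\cong\mathbb Z$. By Proposition 6.1(a), a homomorphism from this group to $\mathbb Z$ sends $g$ to $\pm1$. Hence $g_{\bar k}$ is an equivalence.

Let $R$ be a real closure of $k$. By (F5), the invertible object $E_R$ of $\mathrm{SH}(R)^-$ is a topological sphere of some dimension $s$, with 2 inverted. So $g_R$ gives an element of the stable stem $\pi^{st}_s[1/2]$. By Proposition 6.1(b), a homomorphism from this group to $\mathbb Z[1/2]$ sends $g_R$ to a unit. The stems with $s\ne0$ are finite. Hence $s=0$, and $g_R$ is an equivalence in $\mathrm{SH}(R)^-$.

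The spectrum $E^{-1}$ also satisfies (3). We obtain a map $g':E^{-1}\to\mathbf 1$ with the same two properties. Put
$$w=g\wedge g'\in[\mathbf 1,\mathbf 1]=\mathrm{GW}(k).$$
The rank of $w$ is $\pm1$, and each signature of $w$ is a unit of $\mathbb Z[1/2]$. Signatures are congruent to the rank modulo 2, so every signature is $\pm1$. Thus $w^2-1$ has rank zero and all signatures zero. By Pfister's local–global principle it is nilpotent [L, Chapter VIII]. So $w$ is a unit.

Finally, $g\wedge g'$ factors both as $g\circ(1_E\wedge g')$ and as $g'\circ(g\wedge1_{E^{-1}})$. The first factorization shows that $g$ has a right inverse. The second shows that $g\wedge1_{E^{-1}}$, and hence $g$, has a left inverse. So $g$ is an equivalence. ∎

## 8. Consequences

**Proof of Corollary B.** Put $\psi=\varphi\perp-b\varphi$ and $N=2^n$. By Theorem A it suffices to check that
$$\delta_\psi+\delta_{b\varphi}=\delta_\varphi+(N,0)$$
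over every extension $F$. The Pfister form $\psi_F$ is hyperbolic or anisotropic.

If it is hyperbolic, then $\delta_\psi(F)=(N,0)$ and $b\varphi_F\cong\varphi_F$, so the equation holds.

If it is anisotropic, then $\psi_F$ and $\varphi_F$ are anisotropic and represent 1, while $b\varphi_F$ is anisotropic and does not represent 1. Therefore
$$\delta_\psi(F)=(2N-1,1),\qquad\delta_\varphi(F)=(N-1,1),\qquad\delta_{b\varphi}(F)=(0,0),$$
and the equation holds again. ∎

**Corollary 8.1.** *If $\langle1\rangle\perp-p\perp-q$ is a Pfister form, then $S(p\perp q)\simeq S(p)\wedge S(q)$.*

*Proof.* Over a field where the Pfister form is anisotropic, $\delta_p$, $\delta_q$ and $\delta_{p\perp q}$ all vanish. Over a field where it is hyperbolic, $q$ is Witt equivalent to $p^\vee$, and $p\perp q$ is Witt equivalent to $\langle1\rangle$. By the formulas (1) of Section 3, both $\delta_p+\delta_q$ and $\delta_{p\perp q}$ then equal $((\dim p+\dim q-1)/2,\,1)$. Apply Theorem A. ∎

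**Corollary 8.2.** *Put $N_m=S(m\langle-1\rangle)$. The subgroup of $\operatorname{Pic}\mathrm{SH}(\mathbb R)$ generated by affine quadrics is free abelian on $\Sigma\mathbf 1$, $T$ and the $N_{2^r-1}$ for $r\geq1$. For $2^{r-1}\le m<2^r$,*
$$N_m\simeq N_{2^r-1}\wedge N_{2^r-1-m}^{-1}.$$

*Proof.* The formula is a case of Corollary 8.1. Together with the substitutions (2), it shows that the listed elements generate.

For independence, evaluate $\delta$ on a relation. Evaluation at $\mathbb R$ shows that the exponents of $\Sigma\mathbf 1$ and $T$ vanish. The second coordinate of $\delta_{(2^r-1)\langle-1\rangle}(F)$ is 1 if $F$ has level less than $2^r$, and is 0 otherwise. By Pfister's theorem, $\mathbb R$ has extensions of level $2^s$ for every $s\geq0$ [L, Chapter XI]. Evaluating at these shows that the remaining exponents vanish. ∎

**Proof of Proposition C.** Let $k=\mathbb Q(x,y,z)$. Finitely generated projective $\mathrm{GW}(k)$-modules embed fully faithfully and monoidally in $\mathrm{SH}(k)$, as retracts of finite sums of copies of $\mathbf 1$. This idea is familiar from equivariant homotopy theory [FLM]. An invertible module thus gives an invertible spectrum. Its motive and real realizations correspond to invertible $\mathbb Z$-modules, so they are trivial. It suffices to find a nonprincipal invertible ideal of $\mathrm{GW}(k)$.

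Put $\epsilon=\langle1,x\rangle\langle1,y\rangle\langle1,z\rangle-4\mathbb H$. It has rank 0 and satisfies $\epsilon^2=8\epsilon$. Hence
$$(3,\epsilon+1)\cdot(3,\epsilon)=(3).$$
Since $\mathrm{GW}(k)$ has no odd torsion, the ideal $\mathfrak a=(3,\epsilon+1)$ is invertible.

Suppose that $\mathfrak a=(w)$, and extend scalars to $\mathbb R((x))((y))((z))$. This field has eight orderings, one for each choice of signs of $x,y,z$. The rank of $w$ is $\pm1$. Its signature is $\pm3$ at the ordering where $x,y,z>0$, and $\pm1$ at the other seven.

After multiplying by a form of rank one, we may assume that the Witt class of $w$ lies in $1+I^2$. All its signatures are then $\equiv1\pmod4$, so their sum is $-3+7=4$. But the eight signatures of any form of rank one sum to $0$ or $\pm8$. So the sum for $w$ is divisible by 8, a contradiction. ∎

## References

[ABS] M. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964).

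[Ay] J. Ayoub, *Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique*, Astérisque 314–315 (2007).

[B1] T. Bachmann, *On the invertibility of motives of affine quadrics*, Doc. Math. 22 (2017), 363–395.

[B2] T. Bachmann, *On the conservativity of the functor assigning to a motivic spectrum its motive*, Duke Math. J. 167 (2018); arXiv:1506.07375.

[B3] T. Bachmann, *The generalized slices of Hermitian K-theory*, J. Topol. 10 (2017); arXiv:1610.01346.

[B4] T. Bachmann, *Motivic and real étale stable homotopy theory*, Compos. Math. 154 (2018).

[BH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).

[BV] T. Bachmann, A. Vishik, *Motivic equivalence of affine quadrics*, arXiv:1707.08087.

[Bo] M. Bondarko, *On infinite effectivity of motivic spectra and the vanishing of their motives*, arXiv:1602.04477.

[FLM] H. Fausk, L. G. Lewis, J. P. May, *The Picard group of equivariant stable homotopy theory*, Adv. Math. 163 (2001), 17–33.

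[Ho] J. Hornbostel, *$\mathbb A^1$-representability of hermitian K-theory and Witt groups*, Topology 44 (2005).

[Hu] P. Hu, *On the Picard group of the stable $\mathbb A^1$-homotopy category*, Topology 44 (2005).

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, AMS, 1998.

[L] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, AMS, 2005.

[M1] F. Morel, *$\mathbb A^1$-Algebraic Topology over a Field*, Lecture Notes in Math. 2052, Springer, 2012.

[M2] F. Morel, *The stable $\mathbb A^1$-connectivity theorems*, K-Theory 35 (2005).

[MV] F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).

[PW] I. Panin, C. Walter, *On the motivic commutative ring spectrum BO*, St. Petersburg Math. J. 30 (2019).

[S] M. Schlichting, *Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem*, J. Pure Appl. Algebra 221 (2017).

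[V] A. Vishik, *Affine quadrics and the Picard group of the motivic category*, Compos. Math. 155 (2019), 1500–1520.
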